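\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tw}{\operatorname{tw}}

\begin{document}
\title{Dense Knot Projections Carry Every Knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot projection carries a knot if some choice of its crossings gives a diagram of that knot, and a family of projections is universal if it carries all knots. We give a local criterion for universality. For every knot $K$ there is a constant $C$ such that a projection carries $K$ whenever some part of it consists of $n$ simple arcs, any two crossing at most once, with more than $Cn$ crossings. Nothing is assumed about the rest of the projection. In particular, $K$ is carried by every closed polygon with $n$ edges and more than $Cn$ crossings, and by every projection containing a large enough grid of quadrilateral faces. We deduce that a family of projections with a bounded number of faces of fewer than four sides is universal if and only if its tree-width is unbounded.
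\end{abstract}

\maketitle

\section{Introduction}

A knot diagram consists of a closed curve on the sphere together with a choice of overstrand at each crossing. The curve alone can severely limit the knots that arise. The usual projection of a $(2,k)$-torus knot, for instance, yields nothing but $(2,j)$-torus knots, however large $k$ is. We would like to know which features of a curve force it to yield a prescribed knot.

By a \emph{projection} we mean a generic oriented piecewise linear closed curve $P$ on $S^2$. It has one component, and we also regard it as a 4-valent graph whose complementary regions are its faces. An \emph{arc} of $P$ is the image of an interval of the parametrizing circle. Two arcs are \emph{non-overlapping} if their intervals have disjoint interiors, although the arcs may cross.

\begin{defn}
A projection \emph{carries} a knot $K$ if its crossings can be chosen to give a diagram of $K$. A family of projections is \emph{universal} if every knot is carried by one of its members.
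\end{defn}

Adams, Shinjo and Tanaka \cite{AST} asked which restrictions on the faces are compatible with universality. They showed that faces with 3, 4 and 5 sides suffice, and Shinjo and Tanaka \cite{ST} later showed that triangles and quadrilaterals suffice. Other universal families include the projections of toric braids \cite{Man}, Chebyshev curves \cite{KP}, petal projections \cite{Petal}, and the potholder curves of Even-Zohar, Hass, Linial and Nowik \cite{EHLN}. In each of these theorems the entire curve is built for the purpose.

Much less is known about a curve that is given in advance. Taniyama \cite{Tan} determined which projections carry each prime knot of at most five crossings, and the only further knot in the recent account \cite{AS} is $6_2$. Medina and Salazar \cite{MS} proved that every large reduced projection carries a large $(2,k)$-torus knot, twist knot or sum of trefoils. In the negative direction there is the following theorem of de Mesmay, Purcell, Schleimer and Sedgwick \cite{dMPSS}. We write $\tw(P)$ for the tree-width of the graph $P$.

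\begin{thm}\label{thm:width}
For every $k$, there is a knot all of whose projections have tree-width at least $k$.
\end{thm}

Thus a universal family must have unbounded tree-width. This paper gives a sufficient condition, which concerns only a part of the projection.

\begin{defn}
A collection of non-overlapping arcs of $P$ is \emph{taut} if each arc is simple, any two cross at most once, and no other part of $P$ crosses them. An \emph{$N$-grid} is a disk, identified with a rectangle, that meets $P$ in exactly $N$ horizontal and $N$ vertical segments running from side to side.
\end{defn}

The edges of a polygon form a taut collection. So do the $2N$ segments of an $N$-grid, which bound $(N-1)^2$ quadrilateral faces.

Quadrilaterals have a special role. If $P$ has at least one crossing and has $p_i$ faces with $i$ sides, then Euler's formula gives
\begin{equation}\label{eqn:Euler}
3p_1+2p_2+p_3=8+p_5+2p_6+3p_7+\cdots.
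\end{equation}
A bound on $p_1+p_2+p_3$ therefore bounds the number of all faces other than quadrilaterals.

In Section 2, we show that a projection carries a given knot if two of its arcs cross in a large grid pattern. In Section 3, we prove the main result, Theorem \ref{thm:main}: for every knot $K$ there is a constant $C$ such that any projection with a taut collection of $n$ arcs and more than $Cn$ crossings carries $K$. The linear threshold is best possible.

In Section 4, we apply this to polygons, grids and multi-crossings. We then prove that a projection which does not carry $K$ satisfies $\tw(P)^2\le C'(p_1+p_2+p_3)$, with $C'$ depending only on $K$, and that this is sharp. Hence, when $p_1+p_2+p_3$ is bounded, tree-width is the only obstruction to universality. For example, \emph{every} projection with only triangles and quadrilaterals carries $K$ once its tree-width is large enough. We close with some questions.

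Two of our tools are borrowed: the deletion of loops, as used in \cite{Tan}, and the fact from \cite{EHLN} that every knot comes from a braid in which only one strand moves. We include short proofs of both. Our results concern knots and not links, and we make no attempt to control the constants.

\section{Weaving Two Arcs}

\begin{defn}
Non-overlapping arcs $A$ and $B$ of $P$ form an \emph{$N$-weave} if there is a rectangle $R$ such that $A\cap R$ consists of at least $N$ horizontal segments and $B\cap R$ consists of at least $N$ vertical segments, all running from side to side. We call these segments \emph{rows} and \emph{columns}. The rest of $P$ may meet $R$ in any way.
\end{defn}

\begin{thm}\label{thm:weave}
For every knot $K$ there is an $N$ such that every projection with an $N$-weave carries $K$.
\end{thm}

We need four lemmas. A \emph{loop} of $P$ is an arc that starts and ends at the same crossing. Deleting it leaves a projection with a corner in place of that crossing.

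\begin{lemma}\label{lem:loop}
If $P'$ is obtained from $P$ by deleting loops, then $P$ carries every knot that $P'$ carries.
\end{lemma}

\begin{proof}
Given a diagram on $P'$, restore a loop above everything else, with its self-crossings descending. The loop can be shrunk away.
\end{proof}

We place knots in $S^2\times\R\subset S^3$ and call the second coordinate $h$ the \emph{height}.

\begin{lemma}\label{lem:reroute}
Let $c$ be an arc of a knot along which the height is monotone, with range $I$. Let $X\subset S^2$ be a closed disk. Suppose that the projection of $c$ misses $X$ except possibly at its ends, and that all other points of the knot with height in $I$ project into $X$. Then replacing $c$ by any other such arc with the same ends does not change the knot type.
\end{lemma}

\begin{proof}
After a slight tilt, both arcs are parametrized by height. Since $S^2-X$ is an open disk, their projections are homotopic through paths that miss $X$ except at their ends. The graphs of these paths give an isotopy.
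\end{proof}

Let $\beta$ be the braid in which the last strand passes under all the others to the first position. Let $U$ be the group of pure braids that become trivial when the first strand is deleted. It is normal in the pure braid group, and each of its elements can be drawn with all strands but the first straight.

\begin{lemma}[cf.\ \cite{EHLN}]\label{lem:braid}
A knot of braid index at most $n$ is the closure of an $n$-strand braid $u\beta$ with $u\in U$.
\end{lemma}

\begin{proof}
Let $G_{i,k}$ be the group of pure braids on the strands in positions $i$ through $k$. Deleting the first strand shows that $G_{1,k}\subset G_{2,k}U$. Write the knot as a closed $n$-braid, and conjugate so that the braid has the same permutation as $\beta$. It then has the form $gu\beta$ with $u\in U$ and $g\in G_{2,k}$, where $k=n$. This is conjugate to $u\beta g=ug'\beta$, where $g'\in G_{1,k-1}$ is $g$ shifted by one position. Since $U$ is normal, $ug'=g''u'$ with $g''\in G_{2,k-1}$ and $u'\in U$. We have lowered $k$ by one, and we repeat until $g$ is trivial.
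\end{proof}

Let $Q\subset S^2$ be a rectangle with coordinates $(x,y)\in[0,1]^2$. A \emph{frame} is a generic arc from the upper left corner of $Q$ to the lower left corner that otherwise meets $Q$ only in vertical columns. We lift it to $S^2\times\R$ with height constant on each column and decreasing elsewhere. A \emph{head} is an arc in $Q\times\R$ that closes the frame to a knot and along which $y$ increases.

In the $(x,h)$-strip, the $k$ columns appear as $k$ punctures, and the head appears as a path with both ends on the left edge. It represents an element $w$ of the free group on $x_1,\dots,x_k$. Here $x_j$ travels to the right, under the $j$th column from the left and over the others, and returns over all of them. Heads with the same $w$ are isotopic, so the frame and $w$ determine the knot.

\begin{lemma}\label{lem:frame}
Let $K$ have braid index at most $n$. There is an $\ell$ such that every frame with between $2n$ and $2n+2$ columns yields $K$ for some word $w$ of length at most $\ell$.
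\end{lemma}

\begin{proof}
First suppose that there are exactly $n$ columns, all with the same direction, and that the frame visits them in order from left to right. By Lemma \ref{lem:reroute}, we may draw the pieces of the frame outside $Q$ as we please.

If the columns point up, draw these pieces around the right side of $Q$. They can be made disjoint, except that the last and lowest one passes under all the others. The knot is then the closure of $u\beta$ on $n+1$ strands, where the head is the first strand and $u\in U$ is arbitrary. So Lemma \ref{lem:braid} gives $K$.

If the columns point down, write $K$ as the closure of $g\beta$ on $n$ strands with $g\in U$, reading $g$ downward in $Q$. Swing the closing arc of the first position around the sphere to the left, and regard it as a straight head. It is joined by a cap to the top of the first column. This picture has the required form, except that the first column moves according to $g$. Let $g^*$ be obtained from $g$ by doubling its first strand, with the head as the new strand. Inserting $(g^*)^{-1}$ just below the cap does not change the knot, since the cap can be pulled back along the doubled strand. The braid in $Q$ is now $(g^*)^{-1}g$, which becomes trivial when the head is deleted. So the columns can be straightened, leaving a head that yields $K$.

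Now take any frame $S$ with at least $2n$ columns, and choose $n$ of them with the same direction. By the above, $K$ comes from a frame $S_0$ with just $n$ columns, having the same heights and direction as the chosen ones. We may assume that its head and columns lie over a narrower rectangle $Q_0$ sharing the left side of $Q$. By Lemma \ref{lem:reroute} with $X=Q_0$, we can reroute $S_0$ so that it acquires further columns in $Q-Q_0$, with the heights and directions of the other columns of $S$. Next slide each column sideways, within its own level, onto the corresponding column of $S$. This can be done by a level-preserving ambient isotopy that preserves $Q\times\R$ and fixes the coordinate $y$ there, so it takes heads to heads. Finally, Lemma \ref{lem:reroute} with $X=Q$ makes the frame equal to $S$.

The resulting word depends only on the number of columns, their directions and the order in which they are visited. There are finitely many possibilities, which gives $\ell$.
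\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weave}]
Take $n$ and $\ell$ as in Lemma \ref{lem:frame}. Put $m=2\ell$ and $N=\max(2n+2,\,2^{4(m+2)})$. Given an $N$-weave, narrow $R$ so that it has exactly $2n+2$ columns.

We first select rows. The first row along $A$ cuts $R$ into two parts. Keep a part containing at least half of the other rows, select the first row along $A$ in that part, and repeat. This selects $4(m+2)$ rows, each of which lies either above all the later selected rows or below all of them. Keep $m+2$ that agree in this respect and in their direction, and call them $r_0,\dots,r_{m+1}$ in order along $A$. A projection carries a knot if and only if it carries the mirror image. So after reflections we may assume that these rows point to the right and occur in order from bottom to top.

For $0\le a\le m$, let $c_a$ be the part of $A$ from the right end of $r_a$ to the left end of $r_{a+1}$. Let $X_a$ be the part of $R$ from $r_{a+1}$ up to just above $r_{m+1}$. By the selection, no row preceding $r_{a+1}$ meets $X_a$. Therefore
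\begin{equation}\label{eqn:avoid}
c_a \text{ meets } X_a \text{ only in its final point.}
\end{equation}

Next we delete two loops. One leaves $r_{m+1}$ at its crossing with the first column along $B$, and returns there along that column. The other leaves the last column along $B$ at its crossing with $r_0$, and returns there along $r_0$. What remains is the arc $r_1c_1\cdots r_mc_m$ together with an arc $S$. The arc $S$ starts at the left end of $r_{m+1}$, turns onto $B$, later turns onto $r_0$, and follows $c_0$ to the left end of $r_1$. Let $Q$ be the part of $R$ between $r_1$ and $r_{m+1}$, and push the remnant of $r_{m+1}$ slightly above $Q$. By \eqref{eqn:avoid} for $a=0$, the arc $S$ is a frame for $Q$. It has $k$ columns, where $2n\le k\le 2n+2$.

We now choose the crossings. Lift $S$ as a frame, between heights $1$ and $-1$. For $1\le a\le m$, choose a set $E_a$ of columns and a sign. Lift $r_a$ between heights $-2$ and $2$, under the columns in $E_a$ and over the others. Lift $c_a$ so that its height runs monotonically from $\pm(a+2)$ to $\pm(a+\frac52)$, with the chosen sign. Join the pieces by segments in the height direction.

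The only other points of the knot at the heights of $c_a$ lie on joining segments over the ends of $r_{a+1},\dots,r_{m+1}$. These project into $X_a$. By \eqref{eqn:avoid} and Lemma \ref{lem:reroute}, we may replace each $c_a$ by the diagonal from the right end of $r_a$ to the left end of $r_{a+1}$. This diagonal passes over all the columns or under all of them, according to the sign. After a slight tilt, the rows and diagonals form a head.

Write $x_E$ for the product, in increasing order, of the $x_j$ with $j\in E$, and put $\omega=x_1\cdots x_k$. The $a$th row and diagonal contribute $x_{E_a}$ or $x_{E_a}\omega^{-1}$ to the word of the head, at our choice. Since
\[
x_j^{-1}=(x_{j+1}\cdots x_k\,\omega^{-1})(x_1\cdots x_{j-1}),
\]
every word of length at most $\ell$ is a product of $m$ such factors, some possibly trivial. Lemmas \ref{lem:frame} and \ref{lem:loop} finish the proof.
\end{proof}

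\section{Dense Projections}

\begin{thm}\label{thm:main}
For every knot $K$ there is a constant $C$ with the following property. If a projection has a taut collection of $n$ arcs with more than $Cn$ crossings, then it carries $K$.
\end{thm}

We first pass to a disk in which the number of crossings is quadratic, and then find a weave there. Call a disk $D$ \emph{taut} if $P\cap D$ is a taut collection of arcs with their ends on $\partial D$. We call these arcs \emph{chords}.

We use three standard facts about graphs.
\begin{enumerate}
\item[(F1)] There is a constant $c_0$ such that, for any $r\geq1$, a planar graph with $V$ vertices and degrees at most 4 can be cut into parts of at most $r$ vertices by deleting at most $c_0V/\sqrt r$ edges \cite{LT,Fr}.
\item[(F2)] For any $s\geq 1$, a graph with $V$ vertices and tree-width $w$ can be cut into components of at most $s$ vertices by deleting at most $(w+1)V/s$ vertices. (Repeatedly delete a lowest bag that has more than $s$ remaining vertices in or below it, and set those vertices aside.)
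\item[(F3)] There is a constant $c>0$ such that, if $t\ge1/c$ and a graph on $S^2$ has tree-width $w\ge t/c$, then there are at least $cw^2/t^2$ disjoint disks of the following kind. Each is bounded by a cycle and contains at least $ct$ disjoint nested cycles, the innermost of which surrounds at least $ct^2$ vertices. (By \cite{RST}, the graph contains a wall of order proportional to $w$. Take disjoint subwalls of order $t$.)
\end{enumerate}

\begin{lemma}\label{lem:local}
There is an $\varepsilon>0$ such that for every $n_0$ there is a $C$ with the following property. If $P$ has a taut collection of $n$ arcs with more than $Cn$ crossings, then $P$ has a taut disk with $n'\ge n_0$ chords and at least $\varepsilon n'^2$ crossings.
\end{lemma}

\begin{proof}
The implied constants in this proof are absolute. Let $G$ be the graph whose vertices are the $V$ crossings of the collection and whose edges join consecutive crossings on an arc. For a set $W$ of vertices, put $b(W)=4|W|-2e(W)$, where $e(W)$ is the number of edges within $W$. The induced graph $G[W]$ is made of $b(W)/2$ subarcs, any two crossing at most once. Hence
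\begin{equation}\label{eqn:iso}
|W|\le b(W)^2/8.
\end{equation}

Take $t$ large, take $r$ much larger than $t$, and put $C=\sqrt r$. For the parts $W$ given by (F1),
\[
\sum b(W)\le 2n+2c_0V/\sqrt r\le c_1V/\sqrt r,\qquad\text{where } c_1=2+2c_0.
\]
So some part has $b(W)\le c_1|W|/\sqrt r\le c_1\sqrt r$. By \eqref{eqn:iso}, it has $|W|\ge 8r/c_1^2$.

Let $w$ be the tree-width of $G[W]$. Apply (F2) with $s=\gamma r$, for a constant $\gamma>0$ to be chosen, deleting $k\le(w+1)/\gamma$ vertices. By \eqref{eqn:iso}, each remaining component $Z$ has $b(Z)\ge|Z|\sqrt{8/s}$. Summing gives
\[
(|W|-k)\sqrt{8/s}\le b(W)+4k,\qquad\text{so}\qquad |W|\sqrt{8/s}\le c_1\sqrt r+7k.
\]
For a small enough absolute constant $\gamma$, the left side of the last inequality is at least $2c_1\sqrt r$. Therefore $w=\Omega(\sqrt r)$.

Now (F3) gives $\Omega(r/t^2)$ disjoint disks for $G[W]$. At least half of them contain only $O(t^2)$ vertices of $W$, and at most $b(W)=O(\sqrt r)$ of them contain a vertex of degree less than 4 in $G[W]$. So one disk contains $O(t^2)$ vertices, all of degree 4. One of its nested cycles has $O(t)$ vertices. Let $D$ be a slight enlargement of the disk inside this cycle. Since $P$ is connected and no edge is missing at any of these vertices, all of $P\cap D$ lies in $G[W]$. So $D$ is taut, with $O(t)$ chords and $\Omega(t^2)$ crossings. This many crossings require $\Omega(t)$ chords, which is at least $n_0$ for large $t$.
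\end{proof}

The next lemma recognizes a grid from its faces.

\begin{lemma}\label{lem:grow}
Consider finitely many simple arcs in general position, any two crossing at most once. Suppose that every crossing within $2N$ edges of a crossing $v$ is surrounded by four quadrilateral faces. Then the arcs have an $N$-grid.
\end{lemma}

\begin{proof}
Start with a face at $v$ and adjoin faces row by row. We obtain crossings $v_{ij}$, for $1\le i,j\le N$, such that $v_{ij},v_{i+1,j},v_{i+1,j+1},v_{i,j+1}$ are the corners of a face. Those with fixed $j$ are consecutive on an arc $\rho_j$, and those with fixed $i$ are consecutive on an arc $\sigma_i$. The $\rho_j$ are distinct because they cross $\sigma_1$ at distinct points, and likewise the $\sigma_i$ are distinct. No $\rho_j$ equals a $\sigma_i$, since the two cross. Hence the $v_{ij}$ are distinct, and the faces fill an embedded rectangle. Enlarge it slightly.
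\end{proof}

From now on $D$ is a taut disk, and its chords are ordered along $P$ from a base point outside $D$. A \emph{window of length $L$} is the arc of $P$ from the start of a chord to the end of the $(L-1)$st chord after it. It contains $L$ chords. We give two ways of obtaining a weave from windows.

Given non-overlapping windows $A$ and $B$, cut their chords at the crossings of $A$ with $B$. Call a resulting piece \emph{clean} if both of its ends are such crossings and it contains no self-crossing of $A$ or of $B$.

\begin{lemma}\label{lem:clean}
For every $N$ there is an $\eta>0$ with the following property. If $A$ and $B$ cross $V\ge1$ times in $D$ and at most $\eta V$ pieces are not clean, then $A$ and $B$ form an $N$-weave.
\end{lemma}

\begin{proof}
Let $H$ be the graph formed by the $V$ crossings and the clean pieces. It is simple, since $D$ is taut. It also has no triangle. Indeed, two sides of a triangle would come from the same window and hence from the same chord, and the chord of the third side would cross that chord twice.

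The total deficiency $\sum(4-\deg v)$ of $H$ is at most $2\eta V$. Consider by itself a component of $H$ with $V'$ vertices and $E'\ge2$ edges. Each of its faces $f$ has length $|f|\ge 4$, and Euler's formula gives
\[
\sum_f(|f|-4)=4V'-2E'-8.
\]
This is less than the deficiency of the component. So its faces of length other than 4 have total length at most five times its deficiency.

Call a vertex \emph{bad} if it has degree less than 4 or lies on such a face. There are at most $12\eta V$ bad vertices. If $\eta=5^{-2N-2}/13$, some vertex $v$ has no bad vertex within distance $2N+2$. The faces near $v$ are then quadrilaterals with clean sides and with corners of degree 4. Since $A\cup B$ is connected, they contain no other part of $A\cup B$. Lemma \ref{lem:grow} gives an $N$-grid for $A\cup B$. At each of its crossings one window crosses the other, so it is an $N$-weave.
\end{proof}

A set $\Gamma$ of chords cuts $D$ into disks, which we call \emph{cells}. Their \emph{sides} are the edges of the graph $\Gamma\cup\partial D$. The \emph{$\Gamma$-itinerary} of another chord, or of a subarc of one, is the sequence of cells and sides that it meets. A chord never returns to a cell, since it crosses each chord of $\Gamma$ at most once. For a window $B$, a $B$-itinerary refers to the chords of $B$.

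\begin{lemma}\label{lem:parallel}
Let $B$ be a window. Suppose that, after deleting loops not overlapping $B$, the projection has an arc $A$ that does not overlap $B$, has its ends on $\partial D$, and meets $D$ in at most $s$ pieces of chords. If $N$ of these pieces have subarcs with a common $B$-itinerary that crosses $B$ at least $N(s^2+1)$ times, then $A$ and $B$ form an $N$-weave.
\end{lemma}

\begin{proof}
At most $s^2$ cells contain a self-crossing of $A$ or a point where $A$ turns from one piece to another. So the itinerary has $N$ consecutive crossings with $B$ such that the $N-1$ cells between them contain no such point. In these cells the $N$ subarcs are disjoint and parallel. The two outermost subarcs, together with the first and last of the $N$ sides, bound a rectangle. Any other piece of $A$ in this rectangle cannot cross these subarcs or another piece there, cannot end there, and cannot cross the same side twice. So it is parallel to them as well. Enlarge the rectangle slightly.
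\end{proof}

A crossing divides each of its two chords into two \emph{halves}.

\begin{lemma}\label{lem:forced}
Suppose that chords $\rho,\sigma\notin\Gamma$ cross. Then either
\begin{enumerate}
\item[i)] a half of $\rho$ and a half of $\sigma$ have the same $\Gamma$-itinerary, or
\item[ii)] any two chords with the same $\Gamma$-itineraries as $\rho$ and $\sigma$ cross.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the cell containing the crossing. Whenever $\rho$ and $\sigma$ both leave through the same side, glue on the next cell along that side. If they reach the same side on $\partial D$, then i) holds. Otherwise we end with a disk that $\rho$ and $\sigma$ enter and leave through four distinct sides. They cross exactly once in it, so these sides alternate around its boundary. Any two chords with the same itineraries must then cross in this disk.
\end{proof}

\begin{lemma}\label{lem:dense}
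Given $\varepsilon>0$ and $N\geq2$, there is an $n_0$ with the following property. If $P$ has a taut disk with $n\ge n_0$ chords and at least $\varepsilon n^2$ crossings, then some projection obtained from $P$ by deleting loops has an $N$-weave.
\end{lemma}

\begin{proof}
Suppose not. Take $\eta$ from Lemma \ref{lem:clean} and put $\delta=\varepsilon\eta/80$. Choose integers $L$, $J$, $q$ and $L'$, in this order, with
\[
L\ge\frac{16(N+3)}{\varepsilon\eta},\qquad (1-\delta/4)^J\le\delta,\qquad
q=JN\big((NL)^2+1\big),\qquad L'\ge\frac{2q}{\delta},
\]
and with $L'$ a multiple of $L$. None of these depends on $n$, which we take to be large. Group the chords into consecutive \emph{large} windows of length $L'$, leaving fewer than $L'$ chords over. Divide each large window into \emph{small} windows of length $L$.

\medskip
\emph{Step 1: Choosing reference chords.} Let $\Gamma$ consist of the chords of $J$ large windows, chosen independently and uniformly at random. Call a crossing on a chord $\rho$ \emph{terminal on $\rho$} if one of the two halves of $\rho$ crosses fewer than $q$ chords of $\Gamma$.

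Fix an end of a chord with more than $\lceil\delta n\rceil$ crossings, and let $Y$ be the set of the first $\lceil\delta n\rceil$ chords crossed from that end. A random large window contains on average at least $3\delta L'/4$ members of $Y$, and it never contains more than $L'$. So it contains at least $\delta L'/2\ge q$ members with probability at least $\delta/4$. Hence $|Y\cap\Gamma|\ge q$ with probability at least $1-\delta$. In that case, only the first $\lceil\delta n\rceil$ crossings can be terminal on account of this end.

The expected number of pairs $(x,\rho)$ with $x$ terminal on $\rho$ is therefore at most $2n(2\delta n+1)\le5\delta n^2$. Fix a $\Gamma$ for which there are at most $5\delta n^2$ such pairs.

\medskip
\emph{Step 2: Most small windows have few self-crossings that matter.} Call a small window outside $\Gamma$ \emph{tangled} if more than $(N+2)L$ of its self-crossings in $D$ are non-terminal on at least one of their two chords. We claim that the number of tangled windows is bounded independently of $n$.

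Note first that an itinerary with $q$ crossings of $\Gamma$ has at least $q/J$ crossings with one of the $J$ large windows $B$, and that a $\Gamma$-itinerary determines a $B$-itinerary. So by Lemma \ref{lem:parallel} with $s=NL$, the following cannot occur, even after deleting loops that do not overlap the $J$ windows:
\begin{enumerate}
\item[($*$)] an arc with its ends on $\partial D$, not overlapping the $J$ windows, meets $D$ in at most $NL$ pieces of chords, and $N$ of these have subarcs with a common $\Gamma$-itinerary containing $q$ crossings of $\Gamma$.
\end{enumerate}

Let $A$ be tangled, and consider its self-crossings that are non-terminal on some chord. If such a crossing satisfies i) of Lemma \ref{lem:forced}, then its two chords have ends from which their itineraries agree up to the $q$th crossing of $\Gamma$. By ($*$), fewer than $N$ of the $2L$ ends in $A$ can agree with one another in this way. So fewer than $NL$ of these crossings satisfy i), and more than $2L$ satisfy ii).

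Call a chord \emph{long} if it crosses at least $q$ chords of $\Gamma$. Each crossing under consideration lies on a long chord. For each chord $\sigma$ of $A$, at most two other long chords $\rho$ of $A$ have no long chord strictly between $\rho$ and $\sigma$ in the order along $P$. This accounts for at most $2L$ pairs. Hence $A$ contains chords $e<f<g$ such that $f$ is long, and $e$ and $g$ cross and satisfy ii).

There are only boundedly many possibilities for the itineraries of $e$, $f$ and $g$, and for the position of $A$ relative to the $J$ windows. If the claim fails, we can therefore find tangled windows $A_1<\dots<A_N$ that agree in all these respects. Call their three chords $e_a<f_a<g_a$. By ii), $g_a$ crosses $e_{a+1}$. For each $a<N$, delete the loop that leaves this crossing along $g_a$ and returns along $e_{a+1}$. These loops overlap neither one another nor the $J$ windows. The remaining arc from the start of $A_1$ to the end of $A_N$ meets $D$ in at most $NL$ pieces of chords, and it contains $f_1,\dots,f_N$. This is ($*$), which proves the claim.

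\medskip
\emph{Step 3: Choosing two windows.} Discard the tangled windows, the windows in $\Gamma$ and the leftover chords. This discards boundedly many chords, and hence $O(n)$ crossings. At most $Ln$ crossings are self-crossings of small windows. So at least $\varepsilon n^2/2$ crossings lie between distinct remaining small windows.

For a pair $A,B$ of these windows, let $V$ be the number of their mutual crossings in $D$. Let $T$ be the number of pairs $(x,\rho)$ in which $x$ is such a crossing and is terminal on $\rho$. There are at most $n^2/(2L^2)$ pairs of windows, and $\sum T\le5\delta n^2$. Thus some pair of windows satisfies
\[
V\ge\frac{\varepsilon L^2}{2}+\frac{\varepsilon T}{20\delta}.
\]

We count the pieces of this pair that are not clean. At most $4L$ pieces have an end on $\partial D$. At most $4(N+2)L$ pieces contain a self-crossing that is non-terminal on the chord of the piece. Any other piece that is not clean contains a self-crossing terminal on its chord. One end of that piece is then terminal on the chord as well, so there are at most $2T$ such pieces. The total is at most
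\[
4(N+3)L+2T\le\frac{\eta V}{2}+\frac{\eta V}{2}.
\]
By Lemma \ref{lem:clean}, $A$ and $B$ form an $N$-weave, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $N$ from Theorem \ref{thm:weave} and $\varepsilon$ from Lemma \ref{lem:local}. Then take $n_0$ from Lemma \ref{lem:dense} and $C$ from Lemma \ref{lem:local}. After deleting loops, the projection has an $N$-weave and so carries $K$. By Lemma \ref{lem:loop}, the original projection carries $K$ as well.
\end{proof}

\section{Universal Families}

\begin{cor}\label{cor:examples}
For every knot $K$ there are constants $C$ and $N$ such that each of the following carries $K$.
\begin{enumerate}
\item[i)] Any generic closed polygon in the plane with $n$ edges and more than $Cn$ crossings.
\item[ii)] Any projection with an $N$-grid.
\item[iii)] Any projection that meets some disk in exactly $N$ simple arcs, every two of which cross exactly once there.
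\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main}. In ii) there are $2N$ arcs with $N^2$ crossings, and in iii) there are $N$ arcs with $N(N-1)/2$ crossings.
\end{proof}

Large potholder curves, Chebyshev curves and projections of toric braids contain large grids, so ii) accounts at once for their universality for knots. Part iii) applies to a perturbation of any projection with an $N$-fold multi-crossing, whether or not the strands are joined outside in the petal pattern of \cite{Petal}.

The linear threshold in i) cannot be lowered. The usual projection of the $(2,k)$-torus knot can be drawn as a polygon with $2k$ edges and $k$ crossings, and it never carries the figure-eight knot.

We now return to the numbers of sides of the faces.

\begin{thm}\label{thm:faces}
For every knot $K$ there is a constant $C'$ such that every projection $P$ with at least one crossing and with
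\[
\tw(P)^2>C'(p_1+p_2+p_3)
\]
carries $K$.
\end{thm}

\begin{proof}
Put $p=p_1+p_2+p_3$. By \eqref{eqn:Euler}, $p\geq1$ and at most $4p$ faces are not quadrilaterals. Take $N$ from Corollary \ref{cor:examples}, and take $t$ in (F3) with $ct\ge2N+4$. If $C'$ is large enough, (F3) gives more than $4p$ disjoint disks, each a union of faces. One of them, $\Delta$, contains only quadrilaterals.

Consider a cycle of $P$ in $\Delta$. At each of its vertices it encloses one, two or three corners of faces. By Euler's formula, the vertices with one corner outnumber those with three by exactly four. So the cycle turns at no fewer than four crossings. A strand in the interior of $\Delta$ that crossed itself would contain a cycle with one turn. Two simple strands that crossed twice would contain a cycle with two turns. Hence the strands in the interior of $\Delta$ are simple, and any two cross at most once.

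A crossing inside the innermost nested cycle is more than $2N+2$ edges away from $\partial\Delta$. By Lemma \ref{lem:grow}, $P$ has an $N$-grid, and so it carries $K$.
\end{proof}

\begin{thm}\label{thm:iff}
A family of projections in which $p_1+p_2+p_3$ is bounded is universal if and only if its tree-width is unbounded.
\end{thm}

\begin{proof}
Combine Theorems \ref{thm:width} and \ref{thm:faces}.
\end{proof}

This applies to the $(3,4)$-projections of \cite{AST,ST}, which have exactly eight triangles. More generally, it applies whenever all the $p_i$ with $i\ne4$ are prescribed. Finally, we show that the hypothesis on the faces cannot be dropped, and that the exponent in Theorem \ref{thm:faces} is best possible.

\begin{thm}\label{thm:sharp}
For every $k\geq2$ there is a projection with tree-width at least $k$ and with $O(k^2)$ faces that does not carry the knot $9_{46}$.
\end{thm}

\begin{proof}
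Take a simple closed curve that crosses a square in exactly $k$ vertical segments. Between each two neighboring segments, at $k$ staggered places, push a finger of one just across the other. Each finger creates two crossings joined by a bigon. The resulting projection has $O(k^2)$ faces and contains the $k\times k$ grid graph as a minor, so its tree-width is at least $k$.

In any diagram on this projection, each such pair of crossings either forms a clasp or can be removed by a Reidemeister II move. So every knot it carries has a \emph{matched} diagram, one whose crossings are split into clasps. Duzhin and Shkolnikov \cite{DS} proved that $9_{46}$ has no matched diagram.
\end{proof}

\medskip

{\bf Questions:}

\begin{enumerate}
\item Suppose that $P$ has $2N$ non-overlapping arcs such that each of the first $N$ crosses each of the last $N$, with no tautness assumed. Must $P$ carry $K$ when $N$ is large? Does every universal family contain such arcs for all $N$? Positive answers to both would characterize universal families completely.

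\item Is every family of projections with no monogons or bigons, and with unbounded tree-width, universal?

\item Can the $N$ in Corollary \ref{cor:examples} be bounded by a polynomial in the crossing number of $K$?

\item What is the analogue of Theorem \ref{thm:main} for links with a given number of components?
\end{enumerate}

\end{document}
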